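\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\CT}{CT}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[A hierarchy of constant term identities]{A hierarchy of multi-component $q$-Morris and $q$-Dyson constant term identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Selberg integral and the Morris constant term identity have a single coupling exponent $c$.
The multi-component $q$-Baker--Forrester identity, recently proved by Zhou, has the two exponents $c$ and $c+1$.
We show that it is the first level of an infinite hierarchy of product formulas, with arbitrarily many distinct exponents and arbitrarily large gaps between them.
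The hierarchy contains Selberg integrals for every positive rational number, built from its continued fraction, and so gives exact norms on the circle of Halperin wave functions at every rational filling factor.
We also obtain a hierarchy with unequal parameters, extending the $q$-Dyson identity, and a second family at $q=1$ that contains the Halperin $(3,3,1)$ state.
\end{abstract}
\maketitle

\section{Introduction}

We begin with the classical identities on which this paper builds.
For $0<q<1$ let $(z;q)_\infty=\prod_{i\geq0}(1-zq^i)$ and $(z;q)_\gamma=(z;q)_\infty/(zq^\gamma;q)_\infty$.
We write $\CT f$ for the average of $f$ over the torus $|x_1|=\dots=|x_n|=1$. For a Laurent polynomial this is the constant term.
The following $q$-analogue of Dyson's 1962 conjecture \cite{Dyson} was proposed by Andrews \cite{Andrews} and proved by Zeilberger and Bressoud \cite{ZB}.

\begin{thm}[The $q$-Dyson identity]
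For nonnegative integers $a_1,\dots,a_n$,
\begin{equation}\label{qDyson}
\CT\prod_{1\le i<j\le n}(x_i/x_j;q)_{a_i}(qx_j/x_i;q)_{a_j}
=\frac{(q;q)_{a_1+\dots+a_n}}{(q;q)_{a_1}\cdots(q;q)_{a_n}}.
\end{equation}
\end{thm}

Morris \cite{Morris} found the constant term form of the Selberg integral \cite{Selberg,FW}. His conjectured $q$-analogue was established by Habsieger \cite{Hab} and Kadell \cite{Kad}. Put
\[
M_n=\prod_{i=1}^n(1/x_i;q)_a(qx_i;q)_b\prod_{1\le i<j\le n}(x_i/x_j;q)_c(qx_j/x_i;q)_c,
\qquad
\rho(\theta)=\frac{(q;q)_{a+b+\theta}(q;q)_\theta}{(q;q)_{a+\theta}(q;q)_{b+\theta}}.
\]

\begin{thm}[The $q$-Morris identity]
For nonnegative integers $a,b,c$,
\begin{equation}\label{qMorris}
\CT M_n=\frac{(q;q)_{nc}}{(q;q)_c^n}\prod_{j=0}^{n-1}\rho(jc).
\end{equation}
\end{thm}

Forrester \cite{For} asked for the norms of Calogero--Sutherland ground states with several species of particles. This led to the conjectures of Baker and Forrester \cite{BF}, in which $c$ is raised to $c+1$ inside certain blocks of variables. Let
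\[
V(y;t,u)=\prod_{1\le i<j\le m}(1-ty_i/y_j)(1-uy_j/y_i),\qquad
[m]_u!=\prod_{i=1}^m(1+u+\dots+u^{i-1}).
\]
The case of one such block was settled by K\'arolyi, Nagy, Petrov and Volkov \cite{KNPV}.

\begin{thm}[The two-component $q$-Baker--Forrester identity]
For nonnegative integers $a,b,c$ and $t=q^c$,
\begin{equation}\label{KNPV}
\CT V(y;t,qt)M_{n+m}(x,y)
=\frac{[m]_{qt}!\,(q;q)_{(n+m)c+m}}{(q;q)_c^{n+m}(qt^{n+1};qt)_m}
\prod_{j=0}^{n+m-1}\rho\big(jc+\max\{j-n,0\}\big).
\end{equation}
\end{thm}

For any number of blocks, Baratta \cite{Baratta} treated $a=b=0$, and Zhou \cite{Zhou} proved the full conjecture in 2025. Huang, Jiang and Zhou \cite{HJZ} have since inserted Macdonald polynomials into \eqref{KNPV}.

In all these extensions of \eqref{qMorris} the coupling exponent takes only the values $c$ and $c+1$. The underlying problem is much wider. At $q=1$ and $a=b=0$ it asks for the norm on the circle of a Halperin wave function $\prod_{i<j}(x_i-x_j)^{K_{ij}}$, where $K_{ij}$ depends on the species of $i$ and $j$ \cite{Hal}. If all row sums $\sum_{j\ne i}K_{ij}$ agree, the filling factor is the limiting ratio of $n$ to this sum. The Baker--Forrester identities reach only the filling factors $p/(pc+1)$. We will reach all positive rational numbers.

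Let $n_0,\dots,n_p$ be positive integers, $\sigma_l=n_0+\dots+n_l$ and $n=\sigma_p$. Let $N_l=\{\sigma_{l-1}+1,\dots,\sigma_l\}$, with $\sigma_{-1}=0$. For nonnegative integers $g_1,\dots,g_p$ and $i\neq j$ define
\begin{equation}\label{eps}
\varepsilon_{ij}=\sum_{l=1}^p\Big(g_l\,\chi(i,j\le\sigma_{l-1})+\chi(i,j\in N_l)\Big),
\end{equation}
where $\chi$ is $1$ for a true statement and $0$ for a false one. Write $d_l=\sum_{j\ne i}\varepsilon_{ij}$ for $i\in N_l$. Our exponents are $c+\varepsilon_{ij}$.

The $q$-analogue uses several bases. Set $q_p=q$, $t_p=q^c$, and for $l=p,\dots,1$ set
\[
q_{l-1}=q_lt_l,\qquad t_{l-1}=t_l\,q_{l-1}^{g_l}.
\]
With free parameters $u_1,\dots,u_p$, let
\[
V_l=V\big((x_i)_{i\in N_l};t_l,u_l\big),\qquad
S_l=\prod_{1\le i<j\le\sigma_{l-1}}(t_lx_i/x_j;q_{l-1})_{g_l}(q_{l-1}t_lx_j/x_i;q_{l-1})_{g_l}.
\]
When $q$ and all $u_l$ equal $1$, we have $\prod_lS_lV_l=\prod_{i\ne j}(1-x_i/x_j)^{\varepsilon_{ij}}$.

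Finally we define sequences $s^{(l)}$, indexed from $0$. Let $s^{(0)}$ consist of $n_0$ zeros. Let $s^{(l)}$ be the weakly increasing arrangement of the numbers
\[
s^{(l-1)}_j+jg_l\quad(0\le j<\sigma_{l-1})\qquad\text{and}\qquad 0,1,\dots,n_l-1.
\]
Put $\theta_j=jc+s^{(p)}_j$. Our main result is the following.

\begin{thm}\label{main}
Let $a,b,c\ge0$ be real, and assume that $d_k\le d_l+1$ for $0\le k<l\le p$. Then
\begin{equation}\label{e-main}
\CT M_n\prod_{l=1}^pS_lV_l=C\prod_{j=0}^{n-1}\rho(\theta_j),
\end{equation}
where
\begin{equation}\label{e-C}
C=\frac{(q;q)_{nc}}{(q;q)_c^n}\prod_{l=1}^p[n_l]_{u_l}!\,
\frac{(q_lt_l^{\sigma_l};q_l)_{n_l}\,(q_{l-1}t_l^{\sigma_{l-1}};q_{l-1})_{g_l\sigma_{l-1}}}
{(q_{l-1}t_l^{\sigma_{l-1}};q_{l-1})_{n_l}\,(q_{l-1}t_l;q_{l-1})_{g_l}^{\sigma_{l-1}}}.
\end{equation}
\end{thm}

The constant term in Zhou's theorem is the case $g_1=\dots=g_p=0$, $u_l=q^{c+1}$; the order of the blocks is then immaterial (see Subsection~\ref{ss-pass}).
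Already $p=1$ gives something new. At $q=u_1=1$ the exponent is $c+g$ inside $N_0$, $c+1$ inside $N_1$ and $c$ between the blocks, for any $g$ with $g(n_0-1)\le n_1$, and
\[
C=\frac{n_1!\,(nc+n_1)!}{c!^n}\cdot
\frac{\prod_{i=1}^{gn_0}(n_0c+ic+i)}{\prod_{i=1}^{n_1}(n_0c+ic+i)\,\prod_{i=1}^g(c+ic+i)^{n_0}}.
\]
Here and below $z!=\Gamma(1+z)$. For instance, $n_0=n_1=g=2$ and $c=1$ give $C=512$.

When the row sums agree, Theorem~\ref{main} becomes a Selberg integral.

\begin{cor}\label{cor-Sel}
Let $q=u_1=\dots=u_p=1$ and $d_0=\dots=d_p$. For $\alpha,\beta>0$,
\begin{equation}\label{e-Sel}
\int_{[0,1]^n}\prod_{i=1}^nx_i^{\alpha-1}(1-x_i)^{\beta-1}\prod_{i<j}|x_i-x_j|^{2(c+\varepsilon_{ij})}\,\mathrm{d}x
=C\prod_{j=0}^{n-1}\frac{\Gamma(\alpha+\theta_j)\Gamma(\beta+\theta_j)\Gamma(1+\theta_j)}{\Gamma(\alpha+\beta+\theta_{n-1}+\theta_j)}.
\end{equation}
For every rational $\gamma>0$ there are nonnegative integers $p,c,g_1,\dots,g_p$ and infinitely many choices of block sizes with $d_0=\dots=d_p$ such that
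\[
\theta_j=\lfloor j\gamma\rfloor\qquad(0\le j<n).
\]
\end{cor}

The common row sum of the exponents $c+\varepsilon_{ij}$ is $\theta_{n-1}$, so the filling factor is $1/\gamma$. Selberg's own integral corresponds to integer $\gamma$.

The hierarchy does not contain two equal blocks that both have exponent $c+2$, of which Halperin's $(3,3,1)$ state is the best known example. These belong to a second family, indexed by the weights $\pm e_1,\dots,\pm e_r$ of the vector representation of type $\mathrm D_r$.

\begin{thm}\label{thm-D}
Let $m=m_1+\dots+m_r\geq1$ and $n=2m$. Let $v_1,\dots,v_n\in\mathbb R^r$ consist of $m_k$ copies of the unit vector $e_k$ and $m_k$ copies of $-e_k$, for $k=1,\dots,r$. In place of the earlier definitions, put
\[
\varepsilon_{ij}=1+v_i\cdot v_j,\qquad\theta_j=jc+2\lfloor j/2\rfloor,\qquad
C=\frac{(2m-1)!!\,m_1!\cdots m_r!\,(nc+n)!}{c!^n\,(2c+1)^m(2c+2)^m}.
\]
Then for $a,b,c\geq0$,
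\[
\CT\prod_{i=1}^n(1-1/x_i)^a(1-x_i)^b\prod_{i\ne j}(1-x_i/x_j)^{c+\varepsilon_{ij}}
=C\prod_{j=0}^{n-1}\frac{(a+b+\theta_j)!\,\theta_j!}{(a+\theta_j)!\,(b+\theta_j)!},
\]
and \eqref{e-Sel} holds as well.
\end{thm}

This family generates its own hierarchy (Corollary~\ref{cor-D}); we prove it only for $q=1$. We also extend the $q$-Dyson identity, with its unequal parameters, to a hierarchy (Corollary~\ref{cor-Dy}).

We do not claim that these are all the exponent matrices with a product formula. Some hypothesis in Theorem~\ref{main} is needed, however. For $(n_0,n_1,n_2)=(2,1,1)$ and $(g_1,g_2)=(2,0)$, the constant term at $q=1$, $a=b=0$ has an irreducible quadratic factor:
\[
\frac{(4c)!}{c!^4}\cdot\frac{4(4c+1)(9c^2+11c+3)}{(2c+1)(3c+1)(3c+2)}.
\]

Section~\ref{s-outline} deduces Theorem~\ref{main} from a base change formula, which is proved in Section~\ref{s-base}. Section~\ref{s-Dyson} deals with unequal parameters. Corollary~\ref{cor-Sel} is proved in Section~\ref{s-Sel} and Theorem~\ref{thm-D} in Section~\ref{s-D}.

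\section{An outline of the proof of Theorem~\ref{main}}\label{s-outline}

\subsection{The main steps}
The proof alternates two operations on the pair $(q,t)$, where $t=q^c$.
\begin{enumerate}
\item \textbf{Base change:} a sufficiently large block with exponent $c+1$ can be removed, at the price of replacing $(q,t)$ by $(qt,t)$ in the remaining variables.
\item \textbf{Shift:} a factor $S_l$ can be absorbed into the weight, which replaces $(q,t)$ by $(q,q^gt)$.
\item \textbf{Spectrum:} both operations preserve the shape of the right-hand side of \eqref{e-main}.
\end{enumerate}
On the exponent the operations are $c\mapsto c/(c+1)$ and $c\mapsto c+g$, which explains the continued fractions. They parallel Landau level addition and flux attachment in the quantum Hall effect \cite{Jain,KLZ}.

\subsection{Real parameters}\label{ss-real}
Since $c/(c+1)$ is not an integer, we need real parameters. Write $A=q^a$, $B=q^b$, $t=q^c$. For fixed $q$ and a Laurent polynomial $F$, the function $\CT FM_n$ is holomorphic in $|A|,|B|,|t|<1$. A holomorphic function on this polydisc is zero if it vanishes whenever all its variables are positive integer powers of $q$. Hence \eqref{qMorris} and \eqref{KNPV} hold for all positive real parameters, and so does \eqref{qDyson}. This argument is standard; see \cite{Stem}.

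The cases of a zero parameter and of $q=1$ follow by dominated convergence. Indeed, for $|z|=1$ the quotient $|1-rz|/(1+r)$ is weakly decreasing in $r\in[0,1]$. With the maximum principle this gives
\[
|(z;q)_\gamma|\le(-1;q)_\gamma\le2^{\lceil\gamma\rceil}\qquad(|z|\le1,\ \gamma\ge0).
\]
Moreover $(z;q)_\gamma$ and $(qz;q)_\gamma$ tend to $(z;1)_\gamma:=(1-z)^\gamma$ as $q\to1$, for $z\ne1$. We therefore allow $0<q\le1$ and $a,b,c\ge0$, reading quotients such as $\rho(\theta)$ and $C$ as limits when $q=1$. Define
\[
\av{F}_{a,b,c;q}=\frac{\CT FM_n}{\CT M_n},
\]
where $n$ is the number of variables under consideration.

\subsection{The base change}
Let $W_m$ be the space of Laurent polynomials in $x_1,\dots,x_n$ in which every exponent of every variable lies in $[-m,m]$.

\begin{thm}\label{base}
Let $m,n\geq1$, $F\in W_m$ and $V=V(y_1,\dots,y_m;t,u)$. Then
\begin{equation}\label{e-base}
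\av{FV}_{a,b,c;q}=\av{V}_{a,b,c;q}\;\av{F}_{\frac a{c+1},\frac b{c+1},\frac c{c+1};\,qt}.
\end{equation}
The first two averages are over $(x_1,\dots,x_n,y_1,\dots,y_m)$ and the last is over $(x_1,\dots,x_n)$. Moreover, $\av{V}_{a,b,c;q}$ depends on $u$ only through a factor $[m]_u!$.
\end{thm}

Thus the base changes from $q$ to $qt$ while $A$, $B$ and $t$ stay fixed.

The base $qt$ has appeared before in this subject. Baker and Forrester conjectured that their weight leads to Macdonald polynomials with parameters $(qt^p,t)$ \cite[Conjecture~4.1]{BF96}, and related factorizations were proved in \cite{BDF,BLM}. The result closest to \eqref{e-base} is case (ii) of the main theorem of \cite{HJZ}. It evaluates the left-hand side when $F$ is a symmetric Macdonald polynomial $P_\xi(x^{-1};qt,t)$ with $\xi_1\le m$. To iterate the formula we use nonsymmetric $F$ with exponents of both signs.

\subsection{The spectrum}
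For integers $0\le s_0\le\dots\le s_{n-1}$ put
\[
\Pi_s(z;q,t)=\prod_{j=0}^{n-1}(zqt^j;q)_{s_j},\qquad
R_s=\prod_{j=0}^{n-1}\frac{\rho(jc+s_j)}{\rho(jc)}
=\frac{\Pi_s(AB;q,t)\,\Pi_s(1;q,t)}{\Pi_s(A;q,t)\,\Pi_s(B;q,t)}.
\]
We say that $F$ \emph{has spectrum $s$ and constant $\omega$ at $(q,c)$} if $F\in W_{s_{n-1}}$ and $\av F_{a,b,c;q}=\omega R_s$ for all $a,b\ge0$.

\begin{lem}\label{moves}
Let $F$ be a Laurent polynomial in $n$ variables and $t=q^c$.
\begin{enumerate}
\item Suppose that $F$ has spectrum $s$ and constant $\omega$ at $(q,c+g)$, where $g$ is a nonnegative integer. Then at $(q,c)$ the product $F\prod_{i<j}(tx_i/x_j;q)_g(qtx_j/x_i;q)_g$ has spectrum $(s_j+jg)_j$ and constant
\[
\omega\,\frac{(qt^n;q)_{ng}}{(qt;q)_g^n}.
\]
\item Suppose that $F$ has spectrum $s$ and constant $\omega$ at $(qt,c/(c+1))$, and let $m\ge\max\{s_{n-1},1\}$. Let $s'$ be the weakly increasing arrangement of $s_0,\dots,s_{n-1},0,1,\dots,m-1$. Then at $(q,c)$ the product $F\,V(y;t,u)$ has spectrum $s'$ and constant
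\[
\omega\,[m]_u!\,\frac{(qt^{n+m};q)_m}{(qt^{n+1};qt)_m}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The bounds on the exponents are clear in both cases.

(1) The extra factor turns $M_n$ into the same weight with $c+g$ in place of $c$. Apply \eqref{qMorris} to both weights.

(2) Let $e=(0^n,0,1,\dots,m-1)$. By \eqref{qMorris}, \eqref{KNPV} and the last assertion of Theorem~\ref{base},
\[
\av V_{a,b,c;q}=[m]_u!\,\frac{(qt^{n+m};q)_m}{(qt^{n+1};qt)_m}\,R_e .
\]
In view of \eqref{e-base}, it remains to show that
\begin{equation}\label{merge}
\Pi_{s'}(z;q,t)=\Pi_e(z;q,t)\,\Pi_s(z;qt,t).
\end{equation}
For $1\le i\le m$ let $k_i$ be the number of entries of $s$ less than $i$. The corresponding numbers for $s'$ and $e$ are $k_i+i$ and $n+i$. No entry of any of the three sequences exceeds $m$. Therefore
\[
\frac{\Pi_{s'}(z;q,t)}{\Pi_e(z;q,t)}
=\prod_{i=1}^m\prod_{j=k_i+i}^{n+i-1}(1-zq^it^j)
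=\prod_{i=1}^m\prod_{j=k_i}^{n-1}\big(1-z(qt)^it^j\big)=\Pi_s(z;qt,t).\qedhere
\]
\end{proof}

\subsection{A proof of Theorem~\ref{main}}\label{ss-proof}
Put $c_p=c$ and $c_{l-1}=c_l/(c_l+1)+g_l$, so that $t_l=q_l^{c_l}$. Put $F_0=1$ and $F_l=F_{l-1}S_lV_l$, viewed as a Laurent polynomial in $\sigma_l$ variables. We show by induction that $F_l$ has spectrum $s^{(l)}$ at $(q_l,c_l)$. This is trivial for $l=0$.

By Lemma~\ref{moves}(1), $F_{l-1}S_l$ has spectrum $(s_j^{(l-1)}+jg_l)_j$ at $(q_lt_l,c_l/(c_l+1))$. We must check that its largest entry is at most $n_l$.

At every stage, the largest entry of the spectrum equals the largest row sum of the part of \eqref{eps} used so far. Indeed, $S_k$ increases both by $g_k(\sigma_{k-1}-1)$, and $V_k$ replaces each by its maximum with $n_k-1$. Now let $i\in N_k$ with $k<l$. The row sum of $i$ for $F_{l-1}S_l$ is $d_k-d_l+n_l-1$, because the later factors contribute equally to $d_k$ and $d_l$. By hypothesis this is at most $n_l$.

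So Lemma~\ref{moves}(2) applies and completes the induction. The two constants acquired at step $l$ multiply to the $l$th factor of \eqref{e-C}. Multiplying $\av{F_p}_{a,b,c;q}$ by \eqref{qMorris} gives \eqref{e-main}. \qed

\section{The base change formula}\label{s-base}

We prove Theorem~\ref{base} by showing that its two sides, as functionals of $F$, satisfy the same linear relations. By Subsection~\ref{ss-real} we may assume $0<q,t,A,B<1$.

\subsection{Linear relations}
Relations of the following kind underlie the elementary proofs of \eqref{qMorris}; see \cite{Stem,Zeil}.

\begin{lem}\label{rel}
The functional $F\mapsto\CT FM_n$ vanishes on
\begin{equation}\label{R1}
(x_{i+1}-tx_i)h
\end{equation}
for every Laurent polynomial $h$ symmetric in $x_i,x_{i+1}$, and on
\begin{equation}\label{R2}
(A-x_1)f(x_1,\dots,x_n)-(1-qBx_n)f(qx_n,x_1,\dots,x_{n-1})
\end{equation}
for every Laurent polynomial $f$.
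\end{lem}

\begin{proof}
Write $M_n=\prod_iw(x_i)\prod_{i<j}\varphi(x_i/x_j)$, with $w(z)=(1/z;q)_a(qz;q)_b$ and
\begin{equation}\label{phi}
\varphi(z)=(z;q)_c(q/z;q)_c=\frac{1-z}{1-tz}\,(qz;q)_c(q/z;q)_c.
\end{equation}
Then $(x_{i+1}-tx_i)M_n$ is antisymmetric in $x_i,x_{i+1}$, which proves the first claim.

With the other variables on the unit circle, $(A-x_1)fM_n$ is holomorphic in $q\le|x_1|\le1$. Its constant term is thus unchanged by the substitution $(x_1,\dots,x_n)\mapsto(qx_n,x_1,\dots,x_{n-1})$. The second claim now follows from
\[
\varphi(qz)=\varphi(1/z),\qquad(A-qz)\,w(qz)=(1-qBz)\,w(z).\qedhere
\]
\end{proof}

Let $U_m(q,t,A,B)$ be the subspace of $W_m$ spanned by the following elements:
\begin{itemize}
\item those of the form \eqref{R1}, with $h\in W_m$ of degree at most $m-1$ in each of $x_i,x_{i+1}$;
\item those of the form \eqref{R2}, with $f\in W_m$ of degree at most $m-1$ in $x_1$.
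\end{itemize}

\begin{lem}\label{unique}
We have $W_m=\mathbb C\cdot1+U_m(q,t,A,B)$ for all $(q,t,A,B)$ outside the zero set of a nonzero polynomial.
\end{lem}

\begin{proof}
The space $U_m$ is spanned by a finite list of vectors depending polynomially on the parameters. The assertion is that a matrix has full rank, so it suffices to verify it at one point of $\mathbb C^4$.

Take $t=1$. Let $\mu\in W_m$ be a monomial, and let $\mu'$ be obtained from it by interchanging $x_i$ and $x_{i+1}$. Then $h=(\mu-\mu')/(x_{i+1}-x_i)$ is allowed in \eqref{R1}. So modulo $U_m$ we may permute the variables of any monomial in $W_m$.

If $f\in W_m$ is a monomial in which $x_1$ has exponent $r<m$, then \eqref{R2} gives
\[
(A-q^r)f\equiv(1-q^{r+1}B)\,x_1f\pmod{U_m}.
\]
Choose $q,A,B$ so that all these coefficients are nonzero. Then every monomial in $W_m$ is congruent to a constant.
\end{proof}

\subsection{Passing a variable through a block}\label{ss-pass}

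\begin{lem}\label{pass}
Let $z_0,\dots,z_m$ be consecutive variables of $M_N$. Let $h(z)$ be a Laurent polynomial with exponents in $[-m,m]$, whose coefficients are Laurent polynomials in the other variables of $M_N$. Then
\begin{equation}\label{e-pass}
\CT h(z_m)\,V(z_0,\dots,z_{m-1};t,u)\,M_N=\CT h(tz_0)\,V(z_1,\dots,z_m;t,u)\,M_N.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{phi}, $M_N$ is the product of $\prod_{i<j}(1-z_i/z_j)/(1-tz_i/z_j)$ and a function symmetric in $z_0,\dots,z_m$. We sum both integrands over all permutations of these variables. By \cite[III, (1.4)]{Mac},
\begin{equation}\label{HL}
\sum_{\pi\in\mathfrak S_m}\pi\Big(\prod_{i<j}(1-y_i/y_j)(1-uy_j/y_i)\Big)=[m]_u!\prod_{i\ne j}(1-y_i/y_j).
\end{equation}
Remove the symmetric function and the common factor $[m]_u!\prod_{0\le i\ne j\le m}(1-z_i/z_j)$. The two sums become
\[
\Sigma_1=\sum_{k=0}^m\frac{h(z_k)}{\prod_{j\ne k}(1-z_k/z_j)(1-tz_j/z_k)},\qquad
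\Sigma_2=\sum_{k=0}^m\frac{h(tz_k)}{\prod_{j\ne k}(1-z_j/z_k)(1-tz_k/z_j)}.
\]
Consider the form
\[
\frac{h(z)}{\prod_{j=0}^m(1-z/z_j)(1-tz_j/z)}\,\frac{\mathrm dz}z.
\]
It is regular at $0$ and $\infty$, since the exponents of $h$ lie in $[-m,m]$. For generic $z_j$, its residues at the points $z_k$ add up to $-\Sigma_1/(1-t)$, and those at the points $tz_k$ add up to $\Sigma_2/(1-t)$. Hence $\Sigma_1=\Sigma_2$.
\end{proof}

In the Baker--Forrester case, Lemma~\ref{pass} lets us pass a smaller block through an adjacent larger one, one variable at a time. Since $V$ is homogeneous, the constant term does not depend on the order of $n_1,\dots,n_p$. For $n_1\le\dots\le n_p$ the hypothesis of Theorem~\ref{main} holds, so that theorem covers all the constant terms of \cite{Zhou}.

\subsection{A proof of Theorem~\ref{base}}
The dependence of $\av V$ on $u$ follows from \eqref{phi} and \eqref{HL}.

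Put $L(F)=\CT F(x)V(y;t,u)M_{n+m}(x,y)$. By Lemma~\ref{rel} in $n+m$ variables, $L$ vanishes on the elements \eqref{R1}.

Let $f\in W_m$ have degree at most $m-1$ in $x_1$. Apply \eqref{R2} in $n+m$ variables to $f(x)V(y;t,u)$. With $h(z)=(1-qBz)f(qz,x_1,\dots,x_{n-1})$ we obtain
\[
L\big((A-x_1)f\big)=\CT h(y_m)\,V(x_n,y_1,\dots,y_{m-1};t,u)\,M_{n+m}.
\]
The exponents of $z$ in $h$ lie in $[-m,m]$, so Lemma~\ref{pass} gives
\[
L\big((A-x_1)f\big)=L\big(h(tx_n)\big)=L\big((1-qtBx_n)\,f(qtx_n,x_1,\dots,x_{n-1})\big).
\]
Thus $L$ vanishes on $U_m(qt,t,A,B)$.

By Lemma~\ref{rel} with base $qt$, the last average in \eqref{e-base} also vanishes on this space. Lemma~\ref{unique} now gives \eqref{e-base} for a dense set of parameters, and continuity gives it for all. \qed

\section{Unequal parameters}\label{s-Dyson}

For $\mathbf a=(a_1,\dots,a_n)$ with $a_i\ge0$, let $D(\mathbf a;q)$ be the product on the left of \eqref{qDyson}. Put $|\mathbf a|=a_1+\dots+a_n$ and $\av F_{\mathbf a;q}=\CT FD(\mathbf a;q)/\CT D(\mathbf a;q)$. The symmetrization in Lemma~\ref{pass} is no longer available, but the base change survives.

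\begin{thm}\label{base-Dy}
Let $F(x_1,\dots,x_n)$ be a homogeneous Laurent polynomial of degree $0$ with all exponents at least $-m$. Let $V=V(y_1,\dots,y_m;q^c,u)$, and give each $y_j$ the parameter $c$. Then
\[
\av{FV}_{(\mathbf a,c,\dots,c);q}
=[m]_u!\,\frac{(q^{1+|\mathbf a|+mc};q)_m}{(q^{1+|\mathbf a|+c};q^{c+1})_m}\;\av F_{\mathbf a/(c+1);\,q^{c+1}}.
\]
\end{thm}

\subsection{Preliminaries}
We use two known results. The first is due to Bressoud and Goulden \cite[Theorem~2.5]{BG}; see also \cite{KLW}. For positive integers $a_i$ and $I\subseteq\{1,\dots,n\}$,
\begin{equation}\label{BG}
\CT\prod_{i<j}(x_i/x_j;q)_{a_i}(qx_j/x_i;q)_{a_j-\chi(j\in I)}
=\frac{(q;q)_{|\mathbf a|}}{\prod_i(q;q)_{a_i}}\prod_{i\in I}\frac{1-q^{a_i}}{1-q^{a_1+\dots+a_i}}.
\end{equation}

The second is the coefficient formula of Laso\'n \cite{Lason} and Karasev and Petrov \cite{KP}, which K\'arolyi and Nagy \cite{KN} applied to \eqref{qDyson}. Let $Z_1,\dots,Z_N\subset\mathbb C$ be finite and nonempty, and let $P$ be a polynomial of degree at most $\sum_i(|Z_i|-1)$. Then the coefficient of $\prod_iz_i^{|Z_i|-1}$ in $P$ is
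\begin{equation}\label{CN}
\sum_{z\in Z_1\times\dots\times Z_N}\frac{P(z)}{\prod_i\prod_{\zeta\in Z_i\setminus\{z_i\}}(z_i-\zeta)}.
\end{equation}

Fix $Q,\tau_1,\dots,\tau_n\in(0,1)$. For $k\in\mathbb Z_{\ge0}^n$ define a point $\bar k$ by
\[
\bar k_i=Q^{k_i}\prod_{j:\,(k_j,j)<(k_i,i)}\tau_j,
\]
where pairs are ordered lexicographically. For equal $\tau_j$, the next lemma and its inductive proof are due to Knop \cite{Knop} and Sahi \cite{Sahi}.

\begin{lem}\label{interp}
Arbitrary values at the points $\bar k$ with $|k|\le r$ are attained by a polynomial of degree at most $r$.
\end{lem}

\begin{proof}
By counting dimensions, it suffices to show that a polynomial $H$ of degree at most $r$ vanishing at these points is zero. We use induction on $n+r$; the cases $n=0$ and $r=0$ are trivial.

If $k_1=0$, then $\bar k_1=1$, and $(\bar k_2,\dots,\bar k_n)/\tau_1$ is the point attached to $(k_2,\dots,k_n)$ and $(\tau_2,\dots,\tau_n)$. By induction $H$ vanishes on $x_1=1$, so $H=(x_1-1)H'$.

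If $k_1>0$, then $\bar k_1\ne1$, and $(\bar k_2,\dots,\bar k_n,\bar k_1/Q)$ is the point attached to $(k_2,\dots,k_n,k_1-1)$ and $(\tau_2,\dots,\tau_n,\tau_1)$. By induction $H'=0$.
\end{proof}

\subsection{A proof of Theorem~\ref{base-Dy}}
Put $Q=q^{c+1}$, $\tau_i=q^{a_i}$, $D=D((\mathbf a,c,\dots,c);q)$ and $D'=D(\mathbf a/(c+1);Q)$.
It suffices to treat the case where $c$ and all $a_i/(c+1)$ are positive integers. The argument of Subsection~\ref{ss-real} then extends the identity, first to all $\tau_i$ for fixed $c$, and next to all values of $q^c$.

For $F=1$ and $u=0$, apply \eqref{BG} with parameters $(\mathbf a,c+1,\dots,c+1)$ and $I=\{n+1,\dots,n+m\}$. By \eqref{phi} and \eqref{HL}, a general $u$ contributes the factor $[m]_u!$. This proves the theorem for $F=1$.

It remains to show that the functionals
\[
\lambda(H)=\CT\frac{H(x)\,VD}{(x_1\cdots x_n)^m},\qquad
\lambda'(H)=\CT\frac{H(x)\,D'}{(x_1\cdots x_n)^m}
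\]
are proportional on polynomials $H$ of degree at most $nm$. We claim that each is a linear combination of the evaluations $H\mapsto H(\bar k)$ with $k\in\{0,\dots,m\}^n$.

Write $z=(x,y)$, $a_{n+1}=\dots=a_{n+m}=c$ and $\sigma=a_1+\dots+a_{n+m}$. Put $\delta_i=\sigma-a_i+m-\chi(i>n)$. Then $\lambda(H)$ is the coefficient of $\prod_iz_i^{\delta_i}$ in the polynomial
\[
H(x)\cdot V\prod_jy_j^{m-1}\cdot D\prod_iz_i^{\sigma-a_i}.
\]
Apply \eqref{CN} with $Z_i=\{1,q,\dots,q^{\delta_i}\}$, and consider a point $z_i=q^{\alpha_i}$ at which $VD\ne0$.

Since $D\ne0$, the $\alpha_i$ are distinct. List the indices as $i_1,i_2,\dots$ in increasing order of $\alpha_i$. Then $D\neq0$ also forces
\[
\alpha_{i_{r+1}}-\alpha_{i_r}\ge a_{i_r}+\chi(i_r>i_{r+1}).
\]
Define the level of $i_r$ by $k_{i_r}=\alpha_{i_r}-a_{i_1}-\dots-a_{i_{r-1}}$. The levels are nonnegative, increase weakly along the list, and increase strictly at each descent. So the list is in lexicographic order of $(k_i,i)$.

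Since $\alpha_i\le\delta_i$, the last index in the list has level at most $m$, and at most $m-1$ if it belongs to a $y$-variable. Within a level the $y$-variables come last. Hence all levels are at most $m$, and all $y$-levels are at most $m-1$.

If two $y$-variables had the same level, then two of them would be adjacent in the list, giving $y_j=q^cy_i$ with $i<j$ and so $V=0$. The $y$-levels are therefore $0,1,\dots,m-1$, once each. It follows that exactly $k_i$ of the $y$-variables precede $x_i$, whence $x_i=\bar k_i$. This proves the claim for $\lambda$. For $\lambda'$, use the same argument with base $Q$ and no $y$-variables.

Some nontrivial linear combination of $\lambda$ and $\lambda'$ now omits the evaluation for $k=(m,\dots,m)$. It involves only points with $|k|\le nm-1$. By homogeneity it vanishes on all polynomials of degree at most $nm-1$. Lemma~\ref{interp} shows that it is zero. \qed

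\subsection{The $q$-Dyson hierarchy}
Take blocks $N_0,\dots,N_p$ as before. Let $a_1,\dots,a_n\ge0$ be constant on each of $N_1,\dots,N_p$ and arbitrary on $N_0$. For $1\le l\le p$, let $g_{l,i}$ $(i\le\sigma_{l-1})$ be nonnegative integers, constant on each of $N_1,\dots,N_{l-1}$, with sum $G_l$.

Set $q_p=q$ and $t_{p,i}=q^{a_i}$. For $l=p,\dots,1$, let $t_l$ be the common value of $t_{l,i}$ on $N_l$, and put
\[
q_{l-1}=q_lt_l,\qquad t_{l-1,i}=t_{l,i}\,q_{l-1}^{g_{l,i}}\quad(i\le\sigma_{l-1}),\qquad T_l=\prod_{i\le\sigma_{l-1}}t_{l,i}.
\]
Define $V_l$ as before, and let
\[
S_l=\prod_{1\le i<j\le\sigma_{l-1}}(t_{l,i}x_i/x_j;q_{l-1})_{g_{l,i}}(q_{l-1}t_{l,j}x_j/x_i;q_{l-1})_{g_{l,j}}.
\]

\begin{cor}\label{cor-Dy}
Assume that, for each $l$, all exponents in $S_l\prod_{k<l}S_kV_k$ are at least $-n_l$. Then
\[
\CT D(\mathbf a;q)\prod_{l=1}^pS_lV_l
=\frac{(q;q)_{|\mathbf a|}}{\prod_i(q;q)_{a_i}}\prod_{l=1}^p
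\frac{[n_l]_{u_l}!\,(q_lT_lt_l^{n_l};q_l)_{n_l}\,(q_{l-1}T_l;q_{l-1})_{G_l}}
{(q_{l-1}T_l;q_{l-1})_{n_l}\prod_{i\le\sigma_{l-1}}(q_{l-1}t_{l,i};q_{l-1})_{g_{l,i}}}.
\]
\end{cor}

\begin{proof}
Remove $V_p$ by Theorem~\ref{base-Dy}. The remaining weight has base $q_{p-1}$. Multiplying it by $S_p$ raises its $i$th parameter by $g_{p,i}$. By \eqref{qDyson}, this multiplies its constant term by
\[
(q_{p-1}T_p;q_{p-1})_{G_p}\Big/\prod_{i\le\sigma_{p-1}}(q_{p-1}t_{p,i};q_{p-1})_{g_{p,i}}.
\]
Now use induction on $p$.
\end{proof}

\section{The Selberg integrals}\label{s-Sel}

From now on $q=1$, and $(z)_k=\Gamma(z+k)/\Gamma(z)$. By continuity we may assume $c>0$.

\subsection{From the circle to the interval}
Let $E_{\alpha,\beta}$ denote the average over $[0,1]^n$ with weight $\prod_ix_i^{\alpha-1}(1-x_i)^{\beta-1}\prod_{i<j}|x_i-x_j|^{2c}$. By \cite{Selberg}, this weight has total mass
\begin{equation}\label{Selberg}
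\prod_{j=0}^{n-1}\frac{\Gamma(\alpha+jc)\Gamma(\beta+jc)\Gamma(1+(j+1)c)}{\Gamma(\alpha+\beta+(n-1+j)c)\Gamma(1+c)}.
\end{equation}

Let $P_\kappa$ be the monic Jack polynomial with parameter $1/c$, and put $[z]_\kappa=\prod_i(z-(i-1)c)_{\kappa_i}$. We use the following facts from \cite[VI.10]{Mac}. The $P_\kappa$ are unitriangular in the monomial basis for the dominance order, and they are stable under setting variables to zero. Also $P_{\kappa+(1^n)}=x_1\cdots x_nP_\kappa$, and $P_\kappa(1^n)=[nc]_\kappa/h_\kappa$ with $h_\kappa$ independent of $n$.

Kadell's integral \cite{Kad97} and its circular form (see \cite[Chapter~12]{Fbook}) state that
\begin{equation}\label{Kadell}
E_{\alpha,\beta}P_\kappa=P_\kappa(1^n)\frac{[\alpha+(n-1)c]_\kappa}{[\alpha+\beta+2(n-1)c]_\kappa},\qquad
\av{P_\kappa}_{a,b,c;1}=P_\kappa(1^n)\frac{[-a]_\kappa}{[1+b+(n-1)c]_\kappa}.
\end{equation}
Absorbing a power of $x_1\cdots x_n$ into the weight extends both formulas to all weakly decreasing $\kappa\in\mathbb Z^n$, with $\alpha$ large in the first. Both weights are symmetric. So for any Laurent polynomial $F$, the average $E_{\alpha,\beta}F$ is rational in $\alpha,\beta$, and $\av F_{a,b,c;1}$ is its value at $\alpha=-a-(n-1)c$, $\beta=a+b+1$.

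\begin{lem}\label{transfer}
Let $\varepsilon_{ij}=\varepsilon_{ji}$ be nonnegative integers with $\sum_{j\ne i}\varepsilon_{ij}=d$ for all $i$. Put
\[
F=\prod_{i\ne j}(1-x_i/x_j)^{\varepsilon_{ij}},\qquad G=\prod_{i<j}(x_i-x_j)^{2\varepsilon_{ij}}.
\]
Let $0=s_0\le\dots\le s_{n-1}$ be integers with $s_j+s_{n-1-j}=d$. Then $F$ has spectrum $s$ and constant $\omega$ at $(1,c)$ if and only if
\begin{equation}\label{EG}
E_{\alpha,\beta}G=K\prod_{j=0}^{n-1}\frac{(\alpha+jc)_{s_j}(\beta+jc)_{s_j}}{(\alpha+\beta+(n-1+j)c)_{d+s_j}},
\qquad K=\omega\prod_{j=0}^{n-1}(1+jc)_{s_j}.
\end{equation}
In that case \eqref{e-Sel} holds with $\theta_j=jc+s_j$ and $C=\omega\,(nc)!/c!^n$.
\end{lem}

\begin{proof}
We have $G=(-1)^{nd/2}(x_1\cdots x_n)^dF$, so \eqref{Selberg} gives
\[
E_{\alpha,\beta}G=(-1)^{nd/2}\prod_{j=0}^{n-1}\frac{(\alpha+jc)_d}{(\alpha+\beta+(n-1+j)c)_d}\;E_{\alpha+d,\beta}F .
\]
Substitute $\alpha+d=-a-(n-1)c$ and $\beta=a+b+1$, and write $j'=n-1-j$. Then
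\[
(1+a+jc)_{s_j}=(-1)^{s_j}\frac{(\alpha+j'c)_d}{(\alpha+j'c)_{s_{j'}}},\qquad
1+b+jc=\alpha+\beta+(n-1+j)c+d.
\]
Since $\sum_js_j=nd/2$, the signs cancel and the equivalence follows. Multiplying \eqref{EG} by \eqref{Selberg} gives the last assertion.
\end{proof}

\subsection{A proof of Corollary~\ref{cor-Sel}}
By Subsection~\ref{ss-proof}, the condition $d_0=\dots=d_p$ says that at each step $n_l-1$ is the largest entry of the shifted spectrum $(s^{(l-1)}_j+jg_l)_j$. Equivalently,
\begin{equation}\label{sizes}
n_1=1+g_1(n_0-1),\qquad n_l=n_{l-1}+g_l(\sigma_{l-1}-1)\quad(l\ge2).
\end{equation}
Under this condition both operations preserve the property that $s_j+s_{n-1-j}$ is independent of $j$. Hence Theorem~\ref{main} and Lemma~\ref{transfer} give \eqref{e-Sel}.

Let $\gamma>0$ be rational. If it is an integer, take $p=0$ and $c=\gamma$. Otherwise $\gamma=\lfloor\gamma\rfloor+\gamma'/(1+\gamma')$, where $\gamma'>0$ has a smaller denominator than $\gamma$. Repeating this step, we find nonnegative integers $c,g_1,\dots,g_p$ with
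\[
\gamma_1=g_1\ge1,\qquad\gamma_{l+1}=g_{l+1}+\frac{\gamma_l}{1+\gamma_l},\qquad\gamma=c+\frac{\gamma_p}{1+\gamma_p}.
\]
Choose any $n_0\ge1$ and define the other sizes by \eqref{sizes}.

We claim that the shifted spectrum at step $l$ is an initial segment of $(\lfloor j\gamma_l\rfloor)_{j\ge0}$. This is clear for $l=1$. Assume it for $l$. The number of entries of $s^{(l)}$ less than $i$ is then
\[
\lceil i/\gamma_l\rceil+i=\lceil i(1+\gamma_l)/\gamma_l\rceil
\]
for $i<n_l$, and is at most this number for $i=n_l$. All entries are less than $n_l$. Therefore $s^{(l)}_j=\lfloor j\gamma_l/(1+\gamma_l)\rfloor$. Adding $jg_{l+1}$ proves the claim for $l+1$. For $l=p$, adding $jc$ gives $\theta_j=\lfloor j\gamma\rfloor$. \qed

\section{The family of type D}\label{s-D}

We prove Theorem~\ref{thm-D} by a degree count in the manner of Selberg \cite{Selberg}. Bershtein, Fateev and Litvinov \cite{BFL} used this method for parafermionic polynomials.

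Since $\sum_iv_i=0$, every row sum of $\varepsilon$ equals $d=n-2$. Put $s_j=2\lfloor j/2\rfloor$, so that $s_j+s_{n-1-j}=d$. By Lemma~\ref{transfer} it suffices to establish \eqref{EG} and to compute $K$. Let $\bar G=\sum_\kappa f_\kappa P_\kappa$ be the average of $G$ over all permutations of the variables.

\subsection{The dependence on $\alpha$ and $\beta$}
Let $J$ be a set of $j$ indices. The total degree of any monomial of $G$ in the variables indexed by $J$ is at least
\[
\sum_{\substack{i,k\in J\\ i\ne k}}\varepsilon_{ik}=j(j-2)+\Big|\sum_{i\in J}v_i\Big|^2\ge j(j-2)+\chi(j\text{ odd}).
\]
By triangularity, if $f_\kappa\ne0$ then the $j$ smallest of $\kappa_1,\dots,\kappa_n$ have at least this sum. As $|\kappa|=n(n-2)$ and $n$ is even, the $j$ largest have sum at most $j(2n-2-j)-\chi(j\text{ odd})$. Divide both bounds by $j$ and use that the parts are integers. We obtain
\begin{equation}\label{box}
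s_j\le\kappa_{n-j}\le d+s_j\qquad(0\le j<n).
\end{equation}

By \eqref{Kadell} and \eqref{box},
\[
N(\alpha,\beta)=E_{\alpha,\beta}G\cdot\prod_{j=0}^{n-1}(\alpha+\beta+(n-1+j)c)_{d+s_j}
\]
is a polynomial divisible by $\prod_j(\alpha+jc)_{s_j}$. Since $|\kappa|=nd$, its degree in $\beta$ is at most $\sum_js_j$. The substitution $x_i\mapsto1-x_i$ shows that $N$ is symmetric in $\alpha$ and $\beta$. Hence $N=K\prod_j(\alpha+jc)_{s_j}(\beta+jc)_{s_j}$ for a constant $K$, which is \eqref{EG}.

\subsection{The constant}
Write $K=K(\mathbf m)$ and $\bar G=\bar G_{\mathbf m}$, where $\mathbf m=(m_1,\dots,m_r)$, and put $K(0)=1$. Define a functional on symmetric polynomials in $n$ variables by
\[
\ell_{n,\alpha}(P_\kappa)=[nc]_\kappa\,[\alpha+(n-1)c]_\kappa/h_\kappa .
\]
Letting $\beta\to\infty$ in \eqref{Kadell} and \eqref{EG} gives
\begin{equation}\label{Lag}
\ell_{n,\alpha}(\bar G_{\mathbf m})=K(\mathbf m)\prod_{j=0}^{n-1}(\alpha+jc)_{s_j}.
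\end{equation}
Checking on the basis $P_\kappa$ shows that
\[
\ell_{n,-c}(f)=\ell_{n-2,3c}\big(f(x_1,\dots,x_{n-2},0,0)\big),\qquad
\ell_{n,\alpha}\big((x_1\cdots x_n)^4f\big)=\prod_{j=0}^{n-1}(\alpha+jc)_4\;\ell_{n,\alpha+4}(f).
\]

If two variables of $G$ are set to zero, the result vanishes unless they carry opposite vectors $\pm e_k$. In that case each remaining variable $x_i$ acquires a factor $x_i^4$. Thus
\[
\bar G_{\mathbf m}(x_1,\dots,x_{n-2},0,0)=(x_1\cdots x_{n-2})^4\sum_k\frac{2m_k^2}{n(n-1)}\,\bar G_{\mathbf m-e_k}.
\]
Taking $\alpha=-c$ in \eqref{Lag}, we find
\[
K(\mathbf m)\prod_{i=1}^{n-2}(ic)_{2\lceil i/2\rceil}
=\prod_{i=3}^n(ic)_{2\lceil i/2\rceil}\sum_k\frac{2m_k^2}{n(n-1)}K(\mathbf m-e_k).
\]
This simplifies to
\[
K(\mathbf m)=\frac{(1+(n-1)c)_{n-1}(1+nc)_{n-1}}{(1+c)(1+2c)}\sum_km_k^2\,K(\mathbf m-e_k).
\]
By induction on $m$,
\[
K(\mathbf m)=m!\,m_1!\cdots m_r!\prod_{i=1}^m\frac{(1+(2i-1)c)_{2i-1}(1+2ic)_{2i-1}}{(1+c)(1+2c)}.
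\]
Dividing by $\prod_j(1+jc)_{s_j}$, we see that $F$ has spectrum $s$ at $(1,c)$, with constant
\begin{equation}\label{omega}
\omega(c)=\frac{(2m-1)!!\,m_1!\cdots m_r!\,(1+2mc)_{2m}}{(2c+1)^m(2c+2)^m}.
\end{equation}
Together with \eqref{qMorris} and Lemma~\ref{transfer}, this proves Theorem~\ref{thm-D}. \qed

\subsection{The second hierarchy}

\begin{cor}\label{cor-D}
In the setting of Theorem~\ref{main}, take $q=u_1=\dots=u_p=1$ and $n_0=2m$. Let $v_1,\dots,v_{2m}$ be as in Theorem~\ref{thm-D}. Add $1+v_i\cdot v_j$ to the exponent \eqref{eps} for $i,j\in N_0$, and define $\theta_j$ starting from $s^{(0)}_j=2\lfloor j/2\rfloor$. If the new row sums satisfy $d_k\le d_l+1$ for $k<l$, then
\[
\CT M_n\prod_{i\ne j}(1-x_i/x_j)^{\varepsilon_{ij}}=\omega(c_0)\,C\prod_{j=0}^{n-1}\rho(\theta_j),
\]
with $C$ as in \eqref{e-C}, $\omega$ as in \eqref{omega} and $c_0$ as in Subsection~\ref{ss-proof}.
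\end{cor}

\begin{proof}
Start the induction of Subsection~\ref{ss-proof} from $F_0=\prod_{i\ne j\in N_0}(1-x_i/x_j)^{1+v_i\cdot v_j}$. We have just shown that $F_0$ has spectrum $s^{(0)}$ and constant $\omega(c_0)$ at $(1,c_0)$. Its row sums equal $n_0-2$, the largest entry of $s^{(0)}$. The inductive step is therefore unchanged.
\end{proof}

\end{document}
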